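\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\begin{document}

\title{Evaporative cooling of a small number of atoms\\ with strongly sub-Poissonian number fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show theoretically that evaporation in a single-beam dipole trap can cool a small cloud and fix its atom number well below shot noise, without measurement or feedback. We extend the quasi-equilibrium kinetic model to a finite number of atoms and obtain in closed form the leading correction to the scaling laws and the fluctuations around them. For a ratio $\eta=5.4$ of trap depth to temperature, the correction to the mean number is a quarter of an atom. At large $\eta$, an ordinary ramp drives the Fano factor slowly towards $7/(2\eta^2)$. Adding weak collisional heating erases the loading noise as the cube of the remaining fraction of atoms and leaves a Fano factor $2/(3\eta)$, whereas three-body loss is limited to $3/5$. Starting from $800$ atoms at $125~\mu$K, and including three-body loss, the model predicts a gain of $10^3$ in phase-space density with a final number of $25\pm2$ atoms, i.e.\ a Fano factor of $0.15$.
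\end{abstract}

\maketitle

\section{Introduction}

Clouds of a few tens of ultra-cold atoms are a resource for quantum information and for few-body physics. In many applications the atom number $N$ matters as much as the temperature: the collective Rabi frequency of a Rydberg-blockaded ensemble, for instance, is proportional to $\sqrt N$~\cite{Lukin01,Saffman10}. Bourgain {\it et al.}~\cite{Bourgain13} produced such clouds by lowering the power of one tightly focused beam, going from $800$ to $40$ atoms with a gain of $10^3$ in phase-space density. They observed that the scaling laws of O'Hara {\it et al.}~\cite{OHara01} still describe their data. These laws, like the kinetic models behind them~\cite{Luiten96,Berg97} and their later extensions~\cite{Olson13,Arvizu26}, are deterministic. They give neither the size of the finite-$N$ corrections nor the Fano factor $F={\rm Var}\,N/\langle N\rangle$ of the final sample.

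Three routes to $F<1$ are well established. One spills a gas that is already quantum degenerate~\cite{Chuu05,Serwane11}. Another measures the atom number and corrects it~\cite{Gajdacz16,Huper19}. The third needs neither degeneracy nor detection and relies on density-dependent loss~\cite{Yamashita03,Whitlock10,Itah10,Sortais12}. Outside the single-atom regime~\cite{Grunzweig10}, it is limited by the shot noise of the loss itself. Whitlock {\it et al.}~\cite{Whitlock10} showed that $q$-body loss leads to $F=q/(2q-1)>1/2$, and measured $F=0.53\pm0.22$ for $q=3$. The noise of evaporation was measured by Zeiher {\it et al.}~\cite{Zeiher21} in a quasi-two-dimensional gas subject to probe heating and three-body loss. They noted that the dependence of the evaporation rate on number and temperature should modify this noise. They compared their data with a model of uncorrelated loss and found agreement at late times.

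Here we calculate the noise of forced evaporation and show how to use it to go far below the limit of the third route. Each evaporated atom carries away nearly the same energy, so that the number of atoms lost is set by an energy balance. Narrowing of emission statistics by energy conservation is known in nuclear physics~\cite{Pratt99}, and the mechanism resembles that of self-correcting point processes~\cite{Isham79}. We find that an ordinary ramp adds little noise but keeps a long memory of the loading. This memory is removed by a heating power proportional to $N^2$, which makes evaporation act as a two-body loss almost free of shot noise. The work is entirely theoretical. All numbers are evaluations of the formulas below, and no experiment or simulation is reported.

Section~I defines the model and the ramp. Section~II derives the finite-size correction and the fluctuations, and compares them with the scaling laws. Section~III adds collisional heating and inelastic loss, and treats the initial conditions of Ref.~\cite{Bourgain13}. We end with some open questions.

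\section{I. Model and procedures}

We consider $N$ classical atoms of mass $m$ and total energy $E$ in a harmonic trap of depth $U(t)$. All trap frequencies, with geometric mean $\omega$, scale as $\sqrt U$. We keep the assumptions of Ref.~\cite{Luiten96}: the motion is ergodic, the cross-section $\sigma$ is independent of energy, atoms with energy above $U$ leave, and the trapped gas is in quasi-equilibrium. Since the cloud is small and isolated, we take this equilibrium to be microcanonical, as in the theory of nuclear evaporation~\cite{Weisskopf37}. The atomic energies thus have the weight $\prod_k\rho(E_k)$ on the set $\sum_kE_k=E$, $0<E_k<U$, where $\rho(E_k)=E_k^2/[2(\hbar\omega)^3]$. The pair $(N,E)$ is then a Markov process. It jumps at random events, and $E\propto\omega$ between them.

The ramp is the same in every run. It is designed around a nominal trajectory $\bar N(t),\bar T(t)$ with constant $\eta=U/k_{\rm B}\bar T$, which we parametrize by
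\begin{equation}\label{eq:nominal}
\bar N=N_0e^{-\tau},\qquad U=U_0e^{-2\alpha\tau}.
\end{equation}
The phase-space density $D=\bar N(\hbar\omega/k_{\rm B}\bar T)^3$ follows the scaling law $D\propto\bar N^{-\xi}$, with efficiency $\xi=3\alpha-1$.

We express single-atom energies $\epsilon$ in units of $k_{\rm B}\bar T$. The truncated Boltzmann density on $[0,\eta]$ is $\epsilon^2e^{-\epsilon}/(2P_3)$, where $P_k=P(k,\eta)$ is the regularized incomplete gamma function. Its moments are $\langle\epsilon^k\rangle=(k+2)!\,P_{k+3}/(2P_3)$. Its mean $u$ and variance $c$ are
\begin{equation}
u=3-B,\quad c=u-B(\eta-u),\quad B=\frac{\eta^3e^{-\eta}}{2P_3},
\end{equation}
and we call its third cumulant $c_3$. The departure of one run from the nominal trajectory is the column vector
\begin{equation}
{\bf X}=\Big(N-\bar N,\ \frac{E}{k_{\rm B}\bar T}-uN\Big).
\end{equation}
Between events, $d{\bf X}/d\tau=(\bar N,\ \alpha(X_2+uN))$.

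An event involves $q$ atoms with total excess energy $S=\sum_{k=1}^q(\epsilon_k-u)$. It lowers ${\bf X}$ by ${\bf j}=(n,W)$, where $n$ is the number of atoms lost and $W+nu$ is the energy lost. For each type of event, $r$ denotes the number of events per atom and per unit $\tau$ in a large gas on the nominal trajectory. Averages of $n$, $W$ and $S$ are taken over these events, and sums without an index run over the types of event. The trajectory (\ref{eq:nominal}) is consistent if
\begin{equation}\label{eq:balance}
\sum r\langle{\bf j}\rangle=(1,\ \alpha u).
\end{equation}

Two types of event are always present. The first is evaporation ($q=2$, $n=1$). A pair with energies $E_1,E_2$ scatters to $E_3,E_4$ at the rate~\cite{Luiten96}
\begin{equation}\label{eq:kernel}
\frac{m\sigma}{\pi^2\hbar^3}\,\frac{\rho(\min_kE_k)}{\rho(E_1)\rho(E_2)}\,dE_3 .
\end{equation}
If atom 4 escapes, $E_3$ is the smallest of the four energies. Write $\epsilon_1+\epsilon_2=\eta+s$ and $\epsilon_4=\eta+\zeta s$, with $0<s<\eta$ and $0<\zeta<1$. At fixed $s$, $\epsilon_1$ ranges over an interval of length $\eta-s$. The events therefore have the weight $\frac12(\eta-s)s^3e^{-\eta-s}(1-\zeta)^2\,ds\,d\zeta$. The variables $s$ and $\zeta$ are independent, with $\langle\zeta\rangle=1/4$ and $\langle\zeta^2\rangle=1/10$, and
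\begin{gather}
W=\eta-u+\zeta s,\qquad S=\eta-2u+s,\label{eq:WS}\\
\langle s^k\rangle=\frac{(k+3)!\,L_{k+3}}{6L_3},\quad L_k=\eta P_{k+1}-(k+1)P_{k+2}.\nonumber
\end{gather}
We write $w=\eta-u+\langle s\rangle/4$ for the mean of $W$ in these events. Integrating the weight gives the usual evaporation rate per atom,
\begin{equation}
\Gamma_{\rm ev}=\frac{2\gamma e^{-\eta}L_3}{P_3^2},\qquad \gamma=\frac{\bar Nm\sigma\omega^3}{2\pi^2k_{\rm B}\bar T}.
\end{equation}
Here $\gamma$ is the mean collision rate in a deep trap, equal to $\gamma_{\rm el}/(2\sqrt2)$ in the notation of Ref.~\cite{Bourgain13}.

The second type is spilling ($q=n=1$)~\cite{Berg97}. Each $\epsilon$ grows as $d\epsilon/d\tau=\alpha\epsilon$, so the flux through $\epsilon=\eta$ gives $r=\alpha B$, with $W=S=\eta-u$.

Once Eq.~(\ref{eq:balance}) has been solved for a constant evaporation weight $r_{\rm ev}$, the ramp follows from $\Gamma\equiv d\tau/dt=\Gamma_{\rm ev}/r_{\rm ev}$. Since $\gamma\propto e^{-(1+\alpha)\tau}$, we find
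\begin{equation}\label{eq:ramp}
U(t)=U_0\,[1+(1+\alpha)\Gamma_0t]^{-2\alpha/(1+\alpha)},
\end{equation}
where $\Gamma_0$ is the initial value of $\Gamma$. This is the form obtained in Ref.~\cite{OHara01}.

\section{II. Finite-size results and comparison to scaling laws}

We first state the general result. Take $N_0$ large, with $\eta$, $\alpha$, the weights $r$ and the range of $\tau$ held fixed. Assume that the jumps are bounded, and that initially $\langle{\bf X}\rangle=O(1)$ and $\langle|{\bf X}|^{2k}\rangle=O(N_0^k)$ for every $k$. Then, up to errors $O(N_0^{-1/2})$, the mean $\boldsymbol\mu=\langle{\bf X}\rangle$ and the matrix $C=\langle{\bf XX}^T\rangle/\bar N$ obey
\begin{align}
dC/d\tau&=-AC-CA^T+Q,\label{eq:C}\\
d\boldsymbol\mu/d\tau&=-(A+\tfrac12)\boldsymbol\mu-{\bf b}(C),\label{eq:mu}
\end{align}
and $F=C_{11}$. The coefficients are $Q=\sum r\langle{\bf jj}^T\rangle$,
\begin{align}
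A_{11}&=\sum qrn-\frac12, & A_{12}&=\sum\frac{rn\langle S\rangle}{c},\label{eq:A}\\
A_{21}&=\sum(q-1)r\langle W\rangle, & A_{22}&=\sum\frac{r\langle WS\rangle}{c}-\alpha-\frac12,\nonumber
\end{align}
and
\begin{multline}\label{eq:b}
{\bf b}(C)=\sum\Big[\frac{q(q-1)}2(C_{11}-1)\,{\bf g}\\
+(q-1)C_{12}\,{\bf g}'+\frac{C_{22}-c}{2}\,{\bf g}''\Big],
\end{multline}
where
\begin{gather}
{\bf g}=r\langle{\bf j}\rangle,\qquad {\bf g}'=r\langle{\bf j}S\rangle/c,\nonumber\\
{\bf g}''=r\langle{\bf j}\,(S^2-qc-c_3S/c)\rangle/c^2.\label{eq:g}
\end{gather}
Poissonian loading from a thermal reservoir corresponds to $\boldsymbol\mu(0)=0$ and $C(0)={\rm diag}(1,c)$.

The derivation is a system-size expansion~\cite{vanKampen,Kurtz71} with control of the remainder. It has three steps.

{\it Microcanonical rates.} Let $y=X_2/N$, and let $T$ be the temperature at which the truncated Boltzmann distribution has mean $u+y$. Let ${\bf g}(y)$ be the value of $r\langle{\bf j}\rangle$ at this temperature. The first two derivatives of $y$ with respect to $-\bar T/T$ are $c$ and $c_3$. The same derivatives multiply the normalized $q$-atom Boltzmann weight by $S$ and by $S^2-qc$. By the chain rule, Eq.~(\ref{eq:g}) gives ${\bf g}(y)$ and its first two derivatives at $y=0$. The same formulas hold at any $y$ if $S$, $c$ and $c_3$ refer to the temperature $T$, as they do in the next paragraph.

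The microcanonical distribution is that of $N$ independent energies at temperature $T$, conditioned on their sum being equal to its mean. Its $q$-atom marginal is thus the Boltzmann weight times $\pi_{N-q}(-S)/\pi_N(0)$, where $\pi_k$ is the density of the centered sum of $k$ energies. For a bounded density with bounded support, the Edgeworth expansion~\cite{Feller} gives, for bounded $z$,
\[
\pi_k(z)=\frac{1+k^{-1}\big(K_0-\frac{z^2}{2c}-\frac{c_3z}{2c^2}\big)+O(k^{-3/2})}{\sqrt{2\pi kc}},
\]
with $K_0$ independent of $k$ and $z$. The expansion is uniform for $y$ near $0$. Hence
\[
\frac{\pi_{N-q}(-S)}{\pi_N(0)}=1-\frac{S^2-qc-c_3S/c}{2cN}+O(N^{-3/2}).
\]
The mean decrease of ${\bf X}$ per unit $\tau$ due to one type of event is therefore
\begin{equation}\label{eq:micro}
\frac{N!\,\bar N^{1-q}}{(N-q)!}\Big[{\bf g}(y)-\frac{c}{2N}{\bf g}''(y)+O(N^{-3/2})\Big].
\end{equation}
The second term is the ensemble correction of Lebowitz, Percus and Verlet~\cite{LPV67}.

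{\it Expansion near the nominal trajectory.} Consider the region $|{\bf X}|\le\nu\bar N$, with $\nu$ small and fixed. Taylor's formula gives
\begin{multline*}
N^q\bar N^{1-q}{\bf g}(X_2/N)=\bar N{\bf g}+qX_1{\bf g}+X_2{\bf g}'\\
+\frac{q(q-1)X_1^2{\bf g}+2(q-1)X_1X_2{\bf g}'+X_2^2{\bf g}''}{2\bar N}
+O\Big(\frac{|{\bf X}|^3}{N_0^2}\Big).
\end{multline*}
We insert this in Eq.~(\ref{eq:micro}), use $N!/(N-q)!=N^q[1-q(q-1)/(2N)+O(N^{-2})]$, and add the motion between events. The terms of order $\bar N$ cancel by Eq.~(\ref{eq:balance}). The total drift of ${\bf X}$ is
\begin{multline}\label{eq:drift}
-(A+\tfrac12){\bf X}-{\bf b}({\bf XX}^T/\bar N)\\
+O\big(N_0^{-1/2}+|{\bf X}|/N_0+|{\bf X}|^3/N_0^2\big).
\end{multline}
In the same way, the second moment of the jumps per unit $\tau$ is $\bar NQ+O(1+|{\bf X}|)$.

{\it Control of the remainder.} Stop the process when it leaves this region. Until then the drift is $O(1+|{\bf X}|)$, and bounded jumps occur at a total rate $O(N_0)$. The moments $M_k=\langle|{\bf X}|^{2k}\rangle$ of the stopped process thus satisfy
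\[
dM_k/d\tau\le K_k\,[M_k+N_0(1+M_{k-1})],
\]
with constants $K_k$ independent of $N_0$. Gronwall's inequality and induction on $k$ give $M_k=O(N_0^k)$. By Markov's inequality, the probability of leaving the region is $O(N_0^{-k})$ for every $k$. Moreover $N$ never increases and $0\le E\le NU$, so that $|{\bf X}|=O(N(0)+N_0)$ in every run. By the Cauchy--Schwarz inequality, the runs that leave the region contribute less than any power of $1/N_0$ to the moments.

We may therefore average Eq.~(\ref{eq:drift}). Its remainder has mean $O(N_0^{-1/2})$, which proves Eq.~(\ref{eq:mu}). For $\Sigma=\langle{\bf XX}^T\rangle$ we obtain
\[
d\Sigma/d\tau=-(A+\tfrac12)\Sigma-\Sigma(A+\tfrac12)^T+\bar NQ+O(N_0^{1/2}),
\]
which is Eq.~(\ref{eq:C}) because $d\bar N/d\tau=-\bar N$. Finally $\boldsymbol\mu=O(1)$, so that $F=C_{11}+O(N_0^{-1})$. This completes the derivation.

Equation~(\ref{eq:C}) can be solved exactly. In all the cases below, $A$ has two positive eigenvalues $\lambda_-<\lambda_+$, and
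\begin{gather}
C(\tau)=C_\infty+e^{-A\tau}[C(0)-C_\infty]e^{-A^T\tau},\label{eq:sol}\\
C_\infty=\frac{Q\det A+\tilde AQ\tilde A^T}{2\,{\rm tr}A\,\det A},\qquad\tilde A={\rm tr}A-A,\nonumber
\end{gather}
as one checks using $A\tilde A=\det A$. The fluctuations thus have scaling laws of their own. The memory of the loading decays as $(\bar N/N_0)^{2\lambda_-}$, and the Fano factor tends to
\begin{equation}\label{eq:F}
F_\infty=\frac{Q_{11}\det A+\sum r\langle(A_{22}n-A_{12}W)^2\rangle}{2\,{\rm tr}A\,\det A}.
\end{equation}
The mean tends to $\boldsymbol\mu_\infty=-(A+\frac12)^{-1}{\bf b}(C_\infty)$.

As a check, suppose that the loss rates do not depend on temperature. Then $A_{12}=0$ and
\begin{equation}\label{eq:old}
F_\infty=\frac{\sum rn^2}{2\sum qrn-1}.
\end{equation}
For a single process with $n=q$ this is the result of Ref.~\cite{Whitlock10}. Since $\sum rn=1$, no mixture of such processes with $q\le3$ can go below $1/5$, even if each collision ejected only one atom. Evaporation escapes this bound because $A_{22}n$ and $A_{12}W$ nearly cancel in Eq.~(\ref{eq:F}). An excess of departures cools the cloud and suppresses the following ones.

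We now apply these results to an ordinary ramp, with evaporation and spilling only. Equation~(\ref{eq:balance}) gives $r_{\rm ev}=1-\alpha B$ and $\alpha=w/(c+Bw)$. Table~\ref{tab} lists the results. At $\eta=5.4$, the value found in Ref.~\cite{Bourgain13}, we obtain $\boldsymbol\mu_\infty=(-0.23,\,0.51)$. For $40$ atoms, this shifts $\langle N\rangle$ and $\langle E\rangle/\langle N\rangle$ by $0.6\%$ and $0.5\%$. Both shifts are far below the $10\%$ uncertainties of that experiment, which accounts for the absence of visible finite-size effects~\footnote{The comparison is only indicative. Reference~\cite{Bourgain13} used a Gaussian beam and analyzed its data with deep-trap formulas. It measured $\xi=1.75$, whereas the truncated harmonic model gives $\xi=2.6$ at the same $\eta$.}.

The value of $F_\infty$ falls quickly with $\eta$, but the exponent $2\lambda_-$ is small. For Poissonian loading at $\eta=5.4$, Eq.~(\ref{eq:sol}) gives $F\simeq0.475+0.40\,(\bar N/N_0)^{0.37}$ once the fast terms have decayed. After a twentyfold reduction of the atom number, $F$ is still $0.61$. A run with too many atoms evaporates faster, becomes slightly colder, and then needs to lose a smaller fraction of its atoms to follow the ramp. Nothing pulls it back towards $\bar N$.

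\begin{table}
\caption{Moments of the model and resulting fluctuations without inelastic loss. $F_\infty$ is the limiting Fano factor, $2\lambda_-$ is the exponent with which the loading is forgotten, and $\mu_{1,\infty}$ is the limiting value of $\langle N\rangle-\bar N$. The heating parameters $H$ and $\theta$ are defined in Section~III.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
$\eta$ & 5.4 & 8 & 10\\
\hline
$u$ & 2.607 & 2.913 & 2.977\\
$c$ & 1.510 & 2.470 & 2.817\\
$c_3$ & 0.549 & 2.902 & 4.576\\
$\langle s\rangle$ & 2.561 & 3.113 & 3.354\\
$\langle s^2\rangle$ & 7.590 & 11.580 & 13.669\\
$\langle s^3\rangle$ & 24.98 & 49.18 & 64.66\\
\hline
\multicolumn{4}{c}{Ordinary ramp}\\
$\xi$ & 2.60 & 4.90 & 6.87\\
${\rm tr}A$ & 5.152 & 11.22 & 18.98\\
$\det A$ & 0.916 & 2.804 & 5.904\\
$2\lambda_-$ & 0.37 & 0.51 & 0.63\\
$F_\infty$ & 0.475 & 0.168 & 0.085\\
$\mu_{1,\infty}$ & $-0.23$ & $-0.44$ & $-0.60$\\
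\hline
\multicolumn{4}{c}{Ramp with collisional heating, $\xi=2$}\\
$H$ & 0.574 & 2.885 & 4.865\\
$\theta$ & 1.778 & 1.935 & 1.980\\
${\rm tr}A$ & 6.207 & 14.72 & 24.18\\
$\det A$ & 2.882 & 13.53 & 26.15\\
$2\lambda_-$ & 1.01 & 1.97 & 2.27\\
$F_\infty$ & 0.232 & 0.108 & 0.081\\
\end{tabular}
\end{ruledtabular}
\end{table}

\section{III. Evaporation dynamics with collisional heating}

A restoring force appears if the cloud is heated through its own collisions. A run with too many atoms then receives more heat per atom and must evaporate a larger fraction of them. Collisional heating is a familiar side effect of periodic driving~\cite{Li19}. Here we introduce it on purpose by modulating the scattering length as $a+a_1\cos\Omega t$, which can be done rapidly near a Feshbach resonance~\cite{Clark15}. We sweep $\Omega$ in proportion to $U$, so that $\delta=\hbar\Omega/k_{\rm B}\bar T$ is constant. We work to lowest order in $\delta$, where the modulation affects evaporation only through $\sigma\propto a^2+a_1^2/2$.

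By the golden rule, each sideband has the amplitude $a_1/2$. A fraction $\varphi=a_1^2/(2a^2+a_1^2)$ of the collisions therefore absorb or emit a quantum. These are events with $q=2$, $n=0$ and $W=\mp\delta$. To find their rate, we integrate Eq.~(\ref{eq:kernel}) over the collisions that leave both atoms trapped. Let $x$ be the smallest of the four reduced energies and $2x+z$ the energy of the pair. The volume element is $4z\,dz\,dx$, with $0<z<\eta-x$. The number of such collisions per atom and per unit time is then $\gamma I/(2P_3^2)$, where
\begin{align}
I(\eta)&=4\int_0^\eta x^2e^{-2x}P(2,\eta-x)\,dx\nonumber\\
&=P(3,2\eta)-8e^{-\eta}[(1+\eta)P_3-3P_4].
\end{align}
By microreversibility, absorption is more frequent than emission by the factor $e^{\hbar\Omega/k_{\rm B}T}$. The mean energy gained per event is thus $(\hbar\Omega)^2/(2k_{\rm B}T)$. At fixed $U$ and $\Omega$, the power per atom varies with temperature as $I/(TP_3)^2$, with logarithmic derivative $-\theta$. According to Eq.~(\ref{eq:g}), these events contribute
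\begin{gather}
r\langle W\rangle=-H,\quad r\langle W^2\rangle=2H,\quad r\langle WS\rangle=\theta H,\label{eq:heat}\\
H=\frac{\varphi\delta^2r_{\rm ev}Ie^\eta}{8L_3},\qquad\theta=2-2B+\frac{\eta}{I}\frac{dI}{d\eta},\nonumber
\end{gather}
where $dI/d\eta=8e^{-\eta}(\eta P_3-3P_4)$. The term $2H$ is the noise of the heating. Equation~(\ref{eq:balance}) now reads
\begin{equation}
r_{\rm ev}=1-\alpha B,\qquad H=r_{\rm ev}w-\alpha c .
\end{equation}
At a given $\eta$, any positive efficiency below that of the ordinary ramp can be selected by choosing $\varphi\delta^2$. The ramp is still given by Eq.~(\ref{eq:ramp}).

The lower part of Table~\ref{tab} shows the results for $\xi=2$, close to the efficiency measured in Ref.~\cite{Bourgain13}. Heating raises the exponent $2\lambda_-$ by a factor of about three to four, and at these values of $\eta$ it also lowers $F_\infty$. For Poissonian loading and a gain of $10^3$ in phase-space density, Eq.~(\ref{eq:sol}) gives $F=0.25$ at $\eta=5.4$, $F=0.11$ at $\eta=8$ and $F=0.08$ at $\eta=10$.

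The formulas simplify in a deep trap. Up to exponentially small terms, $B=0$, $u=c=3$, $c_3=6$, $\theta=2$ and $r_{\rm ev}=1$. By Eq.~(\ref{eq:WS}), $w$ and $\langle S\rangle$ equal $\eta-2+O(1/\eta)$ for evaporation, while ${\rm Var}\,W$ and ${\rm Cov}(W,S)$ equal $1+O(1/\eta)$. Let $p\in[0,1]$ be the share of the evaporated excess energy supplied by the heating, so that $H=pw$ and $3\alpha=(1-p)w$. Equation~(\ref{eq:A}) gives $A_{11}=3/2$, $A_{12}=\langle S\rangle/3$, $A_{21}=(1-p)w$ and
\begin{gather*}
A_{22}-A_{12}w=(3p-1)\eta/3+O(1),\\
{\rm tr}A=\frac{\eta^2}{3}+O(\eta),\qquad\det A=\frac{(1+2p)\eta^2}{6}+O(\eta).
\end{gather*}
The sum in Eq.~(\ref{eq:F}) equals $(A_{22}-A_{12}w)^2+A_{12}^2({\rm Var}\,W+2H)$. We obtain, uniformly in $p$,
\begin{align}
F_\infty&=\frac{7+4p\eta}{2(1+2p)\eta^2}\,[1+O(1/\eta)],\label{eq:asym}\\
2\lambda_-&=1+2p+O(1/\eta).\nonumber
\end{align}
The corrections are sizable for $\eta\le10$, where Eq.~(\ref{eq:F}) should be used.

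The ordinary ramp has $p=0$, so that $F_\infty\simeq7/(2\eta^2)$. In this case Eq.~(\ref{eq:sol}) also gives $C_{\infty,12}=O(1/\eta)$ and $C_{\infty,22}=3/2+O(1/\eta)$. The term in ${\bf g}''$ then dominates the combination $(A_{22}+\frac12)b_1-A_{12}b_2=\eta^3/36+O(\eta^2)$. Dividing by $\det(A+\frac12)=\eta^2/3+O(\eta)$, we find the finite-size shift $\mu_{1,\infty}=-\eta/12+O(1)$.

If instead $\xi$ is held fixed as $\eta$ grows, then $p\to1$ and
\begin{equation}
F_\infty\simeq\frac{2}{3\eta},\qquad2\lambda_-\to3 .
\end{equation}
An actual two-body loss has the same exponent, but $F_\infty=2/3$. The present scheme reduces its noise by the factor $\eta$.

It follows that the model has no lower limit on $F$ in the absence of inelastic loss. We have
\[
e^{-A\tau}=\frac{e^{-\lambda_-\tau}(\lambda_+-A)-e^{-\lambda_+\tau}(\lambda_--A)}{\lambda_+-\lambda_-}.
\]
Since $\lambda_+\simeq\eta^2/3$ and $A_{12}=O(\eta)$, the first row of this matrix tends to $(e^{-3\tau/2},0)$. The part of Eq.~(\ref{eq:sol}) that does not depend on $C(0)$ lies between $0$ and $C_\infty$. For a gain $G=e^{\xi\tau}$ in phase-space density and an initial Fano factor $F_0$, we conclude that
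\begin{equation}
\lim_{\eta\to\infty}\ \lim_{N_0\to\infty}F=F_0\,(\bar N/N_0)^3=F_0\,G^{-3/\xi}.
\end{equation}
For any $G>1$ and any $F_0$, a small enough $\xi$ and a large enough $\eta$ therefore make $F$ as small as desired for all sufficiently large $N_0$. The cost is a larger loss of atoms and a slower ramp.

Inelastic loss sets the practical limit. Suppose that $q$-body losses ($n=q$) account for constant shares $f_q$ of the atoms lost, and evaporation for the share $f=1-\sum_qf_q>0$. Write $H=pfw$. At large $\eta$ we have $A_{11}=\frac12+f+\sum_q(q-1)f_q$, $A_{22}\simeq f\eta^2/3$ and $A_{12}A_{21}/A_{22}\to(1-p)f$. The inelastic events dominate the numerator of Eq.~(\ref{eq:F}), with the contribution $A_{22}^2\sum_qqf_q$. Hence
\begin{equation}
F_\infty\to\frac{\sum_qqf_q}{1+2pf+2\sum_q(q-1)f_q}.
\end{equation}
Inelastic loss thus adds noise only in proportion to its share of the total loss.

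We finally take the initial conditions of Ref.~\cite{Bourgain13}: $N_0=800$, $\bar T=125~\mu$K, $U_0/k_{\rm B}=1$~mK (so that $\eta=8$), $D=1.5\times10^{-3}$, $\gamma=1.06\times10^4$~s$^{-1}$, and a three-body loss rate of $0.8$~s$^{-1}$ per atom. We choose $\xi=2$, i.e.\ $\alpha=1$. Both $\Gamma$ and the three-body rate then scale as $\bar N^2$, so $f_3$ is constant and Eq.~(\ref{eq:sol}) applies along the whole ramp. For this weak process we use deep-trap averages. The three atoms have nine kinetic and three common potential quadratic degrees of freedom, so their total energy has mean $6$ and variance $6$. Thus $r=f_3/3$, $W=S$, $\langle S\rangle=6-3u$ and ${\rm Var}\,S=6$.

We find $\Gamma_{\rm ev}=29.7$~s$^{-1}$ initially. Equation~(\ref{eq:balance}) then gives $\Gamma_0=33.4$~s$^{-1}$, $f_3=0.024$, $r_{\rm ev}=0.889$ and $H=2.72$. This requires $\varphi\delta^2=0.034$, for example $a_1=a$ and $\delta=0.32$. The ramp is $U=U_0/(1+t/15~{\rm ms})$, and
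\[
A=\begin{pmatrix}1.437&2.055\\2.448&12.92\end{pmatrix},\qquad
Q=\begin{pmatrix}1.048&5.591\\5.591&38.88\end{pmatrix}.
\]
Equation~(\ref{eq:F}) gives $F_\infty=0.145$, with $2\lambda_-=2.03$. This is four times smaller than the three-body limit $3/5$, and below the bound $1/5$ derived from Eq.~(\ref{eq:old}). After $15$~s the phase-space density has grown by $10^3$, to $D=1.5$, with $\bar N=25$ and $\bar T=125$~nK. The loading noise enters $F$ with a weight of about $10^{-3}$. The standard deviation of the atom number is $1.9$, compared with $3.9$ for $F=3/5$ and $5.0$ for a Poisson distribution.

This prediction has several limitations. First, quasi-equilibrium is assumed rather than derived. It requires the fastest rate in the problem, $(\lambda_++\frac12)\Gamma$, to be small compared with $\gamma$. The ratio is $0.04$ in the example and about $0.2$ at $\eta=5.4$. Second, we have not evaluated the constant in the $O(N_0^{-1/2})$ remainder, so the figures for a few tens of atoms are leading-order values. Third, Bose statistics and level discreteness will modify the last part of the ramp, where $D$ approaches unity. Finally, the example needs a tunable scattering length, and it omits gravity, photon scattering, and one- and two-body losses. The rates of the last three must stay small compared with the final $\Gamma\simeq0.03$~s$^{-1}$. The $10$~s lifetime of Ref.~\cite{Bourgain13} would not suffice, but vacuum-limited lifetimes of $6000$~s have since been reached in optical tweezers~\cite{Schymik21}. With the same initial $\gamma$, the ramp at $\eta=5.4$ lasts only $1.5$~s and is less demanding.

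\section{Conclusion}

We have shown that, within the quasi-equilibrium kinetic model, a preset evaporation ramp with weak collisional heating both cools a cloud and stabilizes its atom number. The Fano factor has no lower limit in the absence of inelastic loss. For the collision and three-body rates of Ref.~\cite{Bourgain13}, the model gives $F\simeq0.15$ together with the same gain of $10^3$ in phase-space density, at the price of a longer ramp and a somewhat smaller sample. Since no measurement is involved, the method could be applied to all the sites of a trap array at once.

The same calculation extends the scaling laws to finite atom numbers. For ordinary ramps at the values of $\eta$ considered here, the limiting correction to the mean is less than one atom, and the fluctuations obey power laws with explicit exponents. These could be tested without any modulation. It remains to include the anharmonicity of the Gaussian beam~\cite{Simon10} and to follow the fluctuations through Bose-Einstein condensation.

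\end{document}
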